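# Saturation spectra of Berge stars of every size and uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Lai and Wang determined the saturation spectrum of the 3-uniform Berge five-star. We treat $k$-uniform Berge $\ell$-stars for all $k\ge3$ and all $\ell$. For $\ell\ge k+2$ we determine the top of the spectrum, the Turán number, at every order. At large orders we show that gaps occur only in a bounded window below the Turán number, and that there are no gaps if $\ell\le k+1$. For fixed $k$ and $\ell\to\infty$, the optimal length of this window is asymptotic to $\frac{1}{(k-2)!}\sqrt{\frac{2}{k-2}}\,\ell^{k-3/2}$. When $\ell\mid n$ we locate the gaps asymptotically: they fill two thirds of the window.

## 1. Introduction

Throughout, $k\ge3$ and $\ell\ge2$. A *Berge $\ell$-star* in a $k$-graph consists of distinct vertices $x,y_1,\dots,y_\ell$ and distinct edges $e_i\supseteq\{x,y_i\}$. A $k$-graph is *free* if it has no Berge $\ell$-star. It is *saturated* if it is free and adding any missing $k$-set creates one.

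The *spectrum* $\mathrm{ES}(n)$ is the set of edge counts of saturated $n$-vertex $k$-graphs. Its minimum is $\mathrm{sat}(n)$ and its maximum is the Turán number $\mathrm{ex}(n)$. We always write $n=q\ell+t$ with $0\le t<\ell$, and put
$$M(n)=q\binom{\ell}{k}+\binom tk .$$

### Previous results

- Austhof and English [1] determined $\mathrm{sat}(n)$ for all $k,\ell$ and large $n$.
- Gerbner, Methuku and Palmer [9] determined $\mathrm{ex}(n)$ for $\ell\le k+1$ and large $n$. For $\ell\ge k+2$ they proved $\mathrm{ex}(n)\le\frac n\ell\binom\ell k$, which is exact when $\ell\mid n$.
- Bushaw, English, Heath, Johnston and Rombach [2] studied the spectrum for $k=3$ and large $n$. They determined it for $\ell\le4$, and for $\ell=5$ when $5\mid n$. For $\ell\ge5$ they showed that it contains every integer in $[\mathrm{sat}(n),\mathrm{ex}(n)-c]$ for some constant $c=c(\ell)$.
- Cao, Lai and Wang [3] determined the spectrum for $(k,\ell)=(3,5)$ and every $n$. In particular, $\mathrm{ex}(n)=M(n)$ in that case.

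Define the *window length* $w_k(\ell)$ as the least integer $w\ge0$ such that, for all sufficiently large $n$, every integer in $[\mathrm{sat}(n),\mathrm{ex}(n)-w]$ lies in $\mathrm{ES}(n)$. The results above give $w_3(\ell)<\infty$ and $w_3(5)=5$.

### New results

**Theorem 1.** If $\ell\ge k+2$, then $\mathrm{ex}(n)=M(n)$ for every $n$.

The $k$-cliques of a graph of maximum degree $\ell-1$ form a free $k$-graph. So Theorem 1 also strengthens the Gan–Loh–Sudakov conjecture [8], proved by Chase [5].

**Theorem 2.** If $\ell\le k+1$, then $w_k(\ell)=0$. If $\ell\ge k+2$, then $w_k(\ell)$ is finite, and $M(n)-1\notin\mathrm{ES}(n)$ whenever $\ell\mid n$.

**Theorem 3.** Fix $k\ge3$ and put
$$W=\binom{\ell-2}{k-2},\qquad J=\sqrt{\frac{2(\ell-2)}{k-2}} .$$
There is $C=C(k)$ such that the following hold for all large $\ell$, with $\varepsilon=C\ell^{-1/6}$. Here $L$ and $j$ denote integers.

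**(a)** Let $n\ge n_0(k,\ell)$, in any residue class, and let $M(n)-L\ge\mathrm{sat}(n)$. Then $M(n)-L\in\mathrm{ES}(n)$ if $L\ge(1+\varepsilon)JW$, or if for some $1\le j\le5J$,
$$j-j^2/J^2+\varepsilon\le L/W\le j-\varepsilon. \tag{1}$$

**(b)** Let $\ell\mid n$ and $1\le j\le J$. Then $M(n)-L\notin\mathrm{ES}(n)$ whenever
$$j-1<L/W<j-j^2/J^2-\varepsilon .$$

**(c)** We have $w_k(\ell)=(1+O(\ell^{-1/6}))JW$. In particular, $w_3(\ell)\sim\sqrt2\,\ell^{3/2}$. For large $n$ divisible by $\ell$, the number of integers between $\mathrm{sat}(n)$ and $\mathrm{ex}(n)$ missing from the spectrum is $(\frac23+O(\ell^{-1/6}))JW$.

The five-star gap between $2n-5$ and $2n$ also has an exact analogue.

**Corollary 4.** Let $k=3$, let $\ell$ be large, and let $n=q\ell$ with $q\ge2$. The second largest element of $\mathrm{ES}(n)$ is $M(n)-(2\ell-5)$.

We do not decide every individual value inside the window, and we locate gaps only when $\ell\mid n$. The case $(k,\ell)=(3,5)$ of Theorem 1 is quoted from [3]. Otherwise the proofs rely only on the theorems of Hall and König.

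The proof of Theorem 1 combines the red–blue reduction of [7, 9], used for Berge paths in [6], with the neighbourhood averaging of Chao and Dong [4]. Joining nearly complete blocks through ports follows the lanterns of [2, 3]. A gap pattern like that in Theorem 3 was found by Kittipassorn and Popielarz [10] for triangle counts of graphs.

## 2. Preliminaries

Put $D=\ell-1$. Two vertices are *neighbours* if an edge contains both, and $N[x]=N(x)\cup\{x\}$. The *link sets* of $x$ are the sets $e\setminus\{x\}$ for edges $e\ni x$. The *rank* of $x$ is the largest number of its link sets that have distinct representatives. A $k$-graph is free exactly when all ranks are at most $D$. Call it *full* if all ranks equal $D$.

**(F1)** Any family of at most $k+1$ distinct $(k-1)$-sets has distinct representatives. Indeed, two such sets cover at least $k$ points and $k+1$ of them cover at least $k+1$, so Hall's condition holds. Also, the $(k-1)$-subsets of a $c$-set have rank $c$ when $c\ge k$: use cyclic intervals.

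**(F2)** In a free $k$-graph, König's theorem gives each vertex $x$ a vertex set $C_x$ and a family $T_x$ of link sets such that $|C_x|+|T_x|\le D$ and every link set outside $T_x$ lies in $C_x$. Hence
$$d(x)\le\binom{|C_x|}{k-1}+D-|C_x|.$$
Suppose $\ell\ge k+2$. Convexity gives $d(x)\le\binom D{k-1}$. If $x$ has more than $D$ neighbours, then $|C_x|<D$, so $d(x)\le\binom{D-1}{k-1}+1$.

**(F3)** Adding an edge that gives $x$ a new neighbour raises its rank. So the disjoint union of a full saturated $k$-graph and any saturated $k$-graph is saturated. The complete $k$-graph $K_a^{(k)}$ is saturated for $a\le\ell$, and $K_\ell^{(k)}$ is full when $\ell\ge k+2$.

## 3. The Turán number

In this section $\ell\ge k+2$. The union of $q$ disjoint copies of $K_\ell^{(k)}$ and one $K_t^{(k)}$ shows that $\mathrm{ex}(n)\ge M(n)$.

For $1\le s\le\min(n,\ell)$,
$$M(n)-M(n-s)=\sum_{i=n-s}^{n-1}\binom{i\bmod\ell}{k-1}\ge\binom sk, \tag{2}$$
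because the residues are distinct. The inequality is strict if $t<s<\ell$, because the residue $\ell-1$ then occurs.

### 3.1. Red–blue graphs

The first lemma is a form of the Chao–Dong count.

**Lemma 5.** In a graph, let $b_x$ be the degree of $x$ and $\kappa_x$ the number of $k$-cliques containing $x$. The number of pairs $(v,K)$, where $K$ is a $k$-clique meeting $N[v]$, is at most $\sum_x\left(\binom{b_x}k+\kappa_x\right)$.

*Proof.* There are $\sum_x\kappa_x$ pairs with $v\in K$. Suppose $v\notin K$ has $p\ge1$ neighbours in $K$. For each such neighbour $x$, send charge $1/p$ to $(x,U)$, where $U=K-x+v$ is a $k$-subset of $N(x)$.

A pair sending charge to $(x,U)$ is determined by a vertex $v\in U$ for which $U-v$ is a clique. If there are exactly two such vertices, each has $p\ge k-1\ge2$. If there are at least three, then $U$ is a clique and each has $p=k$. So $(x,U)$ always receives at most $1$. ∎

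For a graph $G$ with red and blue edges, let $\Phi(G)$ be the number of blue $k$-cliques plus the number of red edges. Call a component *special* if it consists of disjoint blue copies of $K_D$ together with a red perfect matching.

Put $M^*(n)=\binom n2$ for $n\le k+1$, and $M^*(n)=M(n)$ otherwise. Then
$$0\le M^*(n)-M(n)\le\binom k2-1.$$

**Proposition 6.** Let $\ell\ge\max(7,k+3)$. Suppose that $G$ has $n$ vertices, maximum degree at most $D$, no blue $K_\ell$, and no special component. Then $\Phi(G)\le M^*(n)$.

*Proof.* Take a counterexample with fewest vertices and, subject to that, fewest blue edges. Let $b_x$ and $r_x$ be the blue and red degrees, and let $\kappa_x$ count the blue $k$-cliques at $x$.

We have $\Phi(G)=\sum_x(\kappa_x/k+r_x/2)$. If all degrees are at most $d$, convexity in $b_x$ bounds each summand by $\max\{\binom d{k-1}/k,\ d/2\}$. Taking $d=\min(n-1,D)$ shows that $n>\ell$ and $t\ge1$.

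If $1\le b_x\le k$, recolour all blue edges at $x$ red. This preserves the hypotheses, and it does not decrease $\Phi$ because $\binom{b_x}{k-1}\le b_x$. Hence every vertex has $b_x=0$ or $b_x\ge k+1$.

Special components are $D$-regular, so the hypotheses pass to induced subgraphs. Let $\phi(S)$ count the blue $k$-cliques and red edges meeting a nonempty set $S$. Minimality gives
$$\phi(S)\ge M(n)-M^*(n-|S|)+1. \tag{3}$$

**Case 1: $t\ge k+2$.** Put $s_x=b_x+r_x+1$. By (2) and (3),
$$\phi(N_G[x])\ge\binom{s_x}k+1,\qquad \phi(\{x\})>\binom{t-1}{k-1}. \tag{4}$$

A blue clique meeting $N_G[v]$ either meets the closed blue neighbourhood of $v$ or contains a red neighbour of $v$. A red edge $xy$ meets at most $d_G(x)+d_G(y)$ closed neighbourhoods. Lemma 5 therefore gives
$$\sum_v\phi(N_G[v])\le\sum_xu_x,\qquad u_x=\binom{b_x}k+(r_x+1)\kappa_x+r_x(b_x+r_x).$$

Fix $x$ and drop subscripts. If $b=0$, then $r>\binom{k+1}2\ge6$ by (4). Hence $u=r^2\le\binom{r+1}3\le\binom sk$.

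If $b\ge k+1$, Vandermonde's identity gives
$$\binom sk\ge\binom bk+(r+1)\binom b{k-1}+\binom{r+1}2\binom b{k-2}.$$
For $r\ne1$, the last term is at least $rb+\binom r2b\ge r(b+r)$. For $r=1$, it is at least $b+1$ when $k\ge4$, and it equals $b$ when $k=3$.

Thus $u_x\le\binom{s_x}k+1$ for every $x$. Equality requires that $k=3$, that $r_x=1$, and that the blue neighbourhood of $x$ is a blue clique.

By (4), equality holds at every vertex, both here and in the application of (2). The second part of (4) now gives $b_x\ge t-1$, so $s_x>t$. The strict case of (2) then forces $s_x=\ell$. Every component is therefore special, a contradiction.

**Case 2: $1\le t\le k+1$.** Let $U=\{x:b_x>0\}$. For $x\in U$, now put
$$s_x=b_x+1\ge k+2,\qquad \mu_x=\binom{b_x}{k-1}-\kappa_x.$$
Sum (3) over the closed blue neighbourhoods of the vertices of $U$. By Lemma 5 and $r_x\le\ell-s_x$, the sum of the left sides is at most
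$$\sum_{x\in U}\left(\binom{s_x}k-\mu_x+s_x(\ell-s_x)\right).$$
Hence $\sum_{x\in U}\eta_x\le0$, where, with $s=s_x$ and $\gamma=M^*(n-s)-M(n-s)$,
$$\eta_x=\sum_{i=0}^{\ell-s-1}\left[\binom{s+i}{k-1}-\binom{t+i}{k-1}-s\right]+\mu_x+1-\gamma .$$
There are three possibilities.

- If $t+2\le s<\ell$, each bracket is at least $\binom{s-1}{k-2}+\binom{s-2}{k-2}-s\ge\binom k2-1$. So $\eta_x>0$.
- If $s=t+1$, then $s=k+2$ and $\gamma=0$. The brackets are nonnegative, except that the first equals $-1$ when $k=3$. So $\eta_x\ge0$, with equality only if $k=3$ and $s=5$.
- If $s=\ell$, some pair in the blue neighbourhood of $x$ is not blue. So $\mu_x\ge\binom{D-2}{k-3}\ge\binom k2-2$, using $\ell\ge\max(7,k+3)$. Hence $\eta_x\ge0$, with equality only if exactly one such pair is not blue.

It follows that every $\eta_x$ is zero. Suppose $s_x=\ell$. Let $S$ be the closed blue neighbourhood of $x$, and let $yz$ be its only non-blue pair. Then $s_y\ge\ell-1>5$, so $s_y=\ell$, and $y$ has a blue neighbour $y'\notin S$. No vertex of $S\setminus\{y,z\}$ is adjacent to $y'$, since each already has $D$ neighbours in $S$. This gives $\eta_y>0$, a contradiction.

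Thus every $b_x$ is $0$ or $k+1$, so $\kappa_x/k\le b_x/2$. Consequently
$$\Phi(G)\le nD/2=q\binom\ell2+tD/2\le M(n).$$
For $\ell\ge8$, the last step follows from $\binom\ell k\ge2\binom\ell2$. For $\ell=7$, it follows from $3t\le14+\binom tk$. This contradicts the choice of $G$. ∎

### 3.2. Proof of Theorem 1

Let $H$ be a free $k$-graph with more than $M(n)$ edges and with $n$ minimal. Then $n>\ell$, and
$$\text{every }\ell\text{-set meets more than }\tbinom\ell k\text{ edges.} \tag{5}$$
The case $(k,\ell)=(3,5)$ is [3, Corollary 1.3]. Three cases remain.

**Case A: $\ell\ge\max(7,k+3)$.** Consider the bipartite containment graph between vertex pairs and edges of $H$. Fix a minimum vertex cover, consisting of a set $B$ of pairs and a set $R$ of edges. By König's theorem, every maximum matching matches $B$ to edges outside $R$, and $R$ to pairs outside $B$.

Colour the pairs in $B$ blue and the pairs matched to $R$ red. The resulting graph $G$ has maximum degree at most $D$, because $H$ is free. Every edge outside $R$ spans a blue clique, so $e(H)\le\Phi(G)$. Choose the matching to minimise the number of special components.

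Suppose a special component exists. Contracting its blue cliques gives a $D$-regular multigraph, so some red edge $xy$ is not a bridge. Let $e$ be matched to $xy$, and take $z\in e\setminus\{x,y\}$. Since $xy$ lies in no triangle of $G$, we may assume $xz\notin G$. Match $e$ to $xz$ instead. The only changed component now contains $y$, which has degree $D-1$. So there are fewer special components, a contradiction.

Suppose $S$ spans a blue $K_\ell$. By (5), some edge $e$ contains vertices $x\in S$ and $y\notin S$. The pair $xy$ is not blue, so $e\in R$. Together with the edges matched to the $D$ blue pairs at $x$, it forms a Berge $\ell$-star, a contradiction.

Proposition 6 now gives $e(H)\le M(n)$.

**Case B: $\ell=k+2$ and $k\ge4$.** Call a vertex *heavy* if its degree is at least $k+2$. By (F2), a heavy vertex has exactly $k+1$ neighbours. It shares at least two edges with each neighbour, since at most $k$ of its edges avoid that neighbour. A heavy vertex $v$ exists, because
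$$(k+1)n/k\le2q\ell(k+1)/k\le q\tbinom\ell k.$$
Put $S=N[v]$.

Suppose a heavy vertex $x\in S$ has a neighbour $y'\notin S$. Two edges through $v$ and $x$ cover at least $k+1$ vertices, so $N[x]=S-y+y'$ for some $y$. Put $I=S\setminus\{v,x,y\}$. The edges through $v,y$ cover $S-x$, and those through $x,y'$ cover $N[x]-v$. So each vertex of $I$ has at least $k+2$ neighbours, and hence degree at most $k+1$.

At most $k-1$ edges contain both $v$ and $x$, so at least $k+5$ contain one of them. Each of these has at least $k-2$ vertices in $I$. Thus $(k+5)(k-2)\le(k-1)(k+1)$, which is false for $k\ge4$.

Therefore none of the $p$ vertices of $S$ with an outside neighbour is heavy. By (5), $p\ge1$. Let $Z$ be the graph on $S$ formed by the complements of the edges of $H[S]$. Write $e(Z)=k+1+h$, where $h\ge1$. Each of the $p$ vertices $x$ lies in $e(Z)-d_Z(x)$ edges inside $S$, and so in at most $d_Z(x)-h$ other edges.

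If $p\le2$, then $S$ meets at most $k+1+h+p(k+1-h)\le3(k+1)$ edges. If $p\ge3$, it meets at most $3e(Z)-3h=3(k+1)$ edges. Since $3(k+1)\le\binom{k+2}2$, this contradicts (5).

**Case C: $(k,\ell)=(3,6)$.** We have
$$3(M(n)+1)-7n=18q+3+3\tbinom t3-7t>0,$$
so some vertex $v$ has degree at least $8$. By (F2), $N=N(v)$ has five vertices. The link of $v$ is $K_5$ with $\mu\le2$ pairs missing.

For $x\in N$, let $i=i(x)$ be the number of missing pairs at $x$. Let $A\subseteq N$ be the set of the $4-i$ vertices $y$ with $vxy\in H$. Define
$$\omega(x)=\sum_{e\ni x,\ v\notin e}\frac1{|e\cap N|}.$$

- If $|C_x|\le3$, then $d(x)\le5$, so $\omega(x)\le1+i$.
- If $|C_x|=5$, then $T_x=\varnothing$ and $A\cup\{v\}\subseteq C_x$. So $\omega(x)\le2,\frac52,\frac{10}3$ for $i=0,1,2$ respectively.
- If $|C_x|=4$, then $|T_x|\le1$, so $C_x$ contains $v$ and a vertex of $A$. The three pairs in $C_x-v$ contribute at most $2$. If $T_x$ also contributes, then $A\subseteq C_x$. In that case either $i=1$ and $\omega(x)\le2$, or $i=2$ and $\omega(x)\le\frac73$.

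Thus $\omega(x)\le2+i/2$, with a possible excess of $\frac13$ when $i=2$. At most one vertex has $i=2$. So $N[v]$ meets at most
$$(10-\mu)+(10+\mu)+\tfrac13<21$$
edges, contradicting (5). ∎

## 4. The bulk of the spectrum

Constants in this section may depend on $k$ and $\ell$.

**Lemma 7.** Let $V$ be partitioned into parts of size at most $k+2$. Let $\sigma:V\to\{0,\dots,D\}$ have a sum that is sufficiently large and divisible by $k$. Then some $k$-graph $P$ on $V$ has degrees $\sigma$, and each of its edges shares at most one vertex with each part and with each other edge.

*Proof.* Take a largest $P$ with the intersection property and $d_P\le\sigma$. Let $\Gamma$ be the graph joining vertices that lie in a common part or edge. It has bounded degree. The vertices with $d_P<\sigma$ contain no independent $k$-set of $\Gamma$, so there are boundedly many of them. Hence $P$ has many edges.

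Suppose $d_P\ne\sigma$. By divisibility we can choose $x_1,\dots,x_k$, using each vertex $x$ at most $\sigma(x)-d_P(x)$ times. Greedily choose edges $e_j=\{y_{j1},\dots,y_{jk}\}$, for $1\le j\le k-1$, at $\Gamma$-distance at least two from each other and from all the $x_i$.

Replace these edges by the $k$ sets $\{x_i,y_{1i},\dots,y_{k-1,i}\}$. The new sets are independent in $\Gamma$, and any two share at most one vertex. This contradicts maximality. ∎

**Lemma 8.** Let $\ell\ge k+2$ and $N\ge N_0(k,\ell)$. For each integer $m$ with $DN/k\le m\le DN/k+\binom\ell k$, there is a full saturated $k$-graph with $N$ vertices and $m$ edges.

*Proof.* Define a *gadget* on a centre $v$ and a $(k+1)$-set $Y$ as follows. Let $Z$ be a Hamilton cycle on $Y$ with one chord, and take the edges $\{v\}\cup(Y\setminus f)$ for $f\in E(Z)$. The centre has degree $k+2$, and by (F1) it has rank $k+1$. The other vertices have degree at most $k$.

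Place $km-DN$ disjoint gadgets on $N$ vertices. Apply Lemma 7, with the gadgets and the remaining singletons as parts. Use it to raise each centre's degree to $D+1$ and every other degree to $D$. The target degree sum is $km$, so the divisibility condition holds. All resulting ranks are at most $D$.

Now add any new link set $Q$ at a vertex $x$. We show that the rank of $x$ becomes $D+1$.

- If $x$ is not a centre, (F1) gives distinct representatives for $Q$ and the at most $k$ link sets from its gadget.
- If $x$ is a centre and $Q\not\subseteq Y$, represent $k+1$ gadget link sets by the vertices of $Y$, and $Q$ by a vertex outside $Y$.

In both cases, only the representative of $Q$ can lie outside the part of $x$. The link sets from $P$ are pairwise disjoint, avoid that part, and have size at least two. They can therefore all be represented as well, giving rank $D+1$.

Every missing $k$-set has a vertex to which one of the two cases applies, so the $k$-graph is saturated. At every vertex one of the cases applies for some $Q$, so it is also full. ∎

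**Proof of Theorem 2.** We begin with the lower-bound argument of [1]. In a saturated $k$-graph with $\mathrm{sat}(n)$ edges, let $A$ be the set of vertices of degree less than $D$, and put $a=|A|$. Saturation makes $A$ complete, so
$$\mathrm{sat}(n)\ge\alpha_0:=\binom ak+\frac{D(n-a)}k .$$
The degree bound on $A$ gives $a\le k$ if $\ell\le k+1$, and $a<\ell$ otherwise.

*Suppose $\ell\le k+1$.* By (F1), freeness means maximum degree at most $D$. So $\mathrm{ex}(n)\le Dn/k$.

Given an integer $m\in[\alpha_0,Dn/k]$, start with the complete $k$-graph on $A$. Use Lemma 7, with $A$ as one part and the other parts singletons, to make all degrees outside $A$ equal to $D$. Choose the final degrees in $A$ to be at most $D$ and to make the degree sum $km$. Every missing $k$-set then contains a vertex of degree $D$, so the result is saturated. Hence $w_k(\ell)=0$.

*Suppose $\ell\ge k+2$.* Take the disjoint union of $K_a^{(k)}$, of $i$ copies of $K_\ell^{(k)}$, and of a $k$-graph from Lemma 8 on $n-a-i\ell\ge N_0$ vertices. By (F3), this realises every integer in $[\alpha_i,\alpha_i+\binom\ell k]$, where
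$$\alpha_i=\binom ak+i\binom\ell k+\frac{D(n-a-i\ell)}k .$$
Consecutive intervals overlap, and the last one reaches $M(n)-O(1)$. By Theorem 1, $w_k(\ell)$ is finite.

Finally, let $\ell\mid n$, and suppose that a saturated $k$-graph has $M(n)-1$ edges. Its components of order $\ell$ are complete; delete them. At least $\ell>k$ vertices remain, and the nonnegative numbers $\delta(x)=\binom D{k-1}-d(x)$ sum to $k$. So some remaining vertex $v$ has $\delta(v)=0$.

By (F2), $S=N[v]$ consists of $\ell$ pairwise adjacent vertices. It is not a component, so some $x\in S$ has an outside neighbour. By (F2), each such $x$ has $\delta(x)\ge W-1$, where $W=\binom{\ell-2}{k-2}\ge\binom k2$.

Since $2(W-1)>k$, there is exactly one such $x$. At least $W$ of the $k$-subsets of $S$ through $x$ are missing. So the other vertices of $S$ contribute at least $(k-1)W>k$ to $\sum\delta$, a contradiction. ∎

## 5. Constructions near the Turán number

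From now on $k$ is fixed, $\ell$ is large, and implied constants depend only on $k$. The *loss* of an $n$-vertex $k$-graph $H$ is $M(n)-e(H)$.

### 5.1. Blocks with one port

Let $2\le a\le D-k$. Take a $D$-set $Y=A\sqcup\{y_1,\dots,y_a\}$, a $(k-3)$-set $A_0\subseteq A$, and a further vertex $u$, called the *port*. The *$a$-block* has the following edges:

- all $k$-subsets of $Y$;
- all $k$-subsets of $A\cup\{u\}$;
- the sets $A_0\cup\{u,y_i,y_{i+1}\}$ for $1\le i<a$.

It has $\binom\ell k-g(a)$ edges, where
$$g(a)=\binom D{k-1}-\binom{D-a}{k-1}-a+1.$$

A *list* is a sequence $\mathbf a=(a_1,\dots,a_p)$ of such parameters with $k\mid p$. Given a list, take disjoint $a_i$-blocks, partition their ports into $k$-sets, and add these sets as edges. The resulting $k$-graph has loss
$$\lambda(\mathbf a)=\sum_i g(a_i)-p/k.$$

**Lemma 9.** This $k$-graph is full and saturated.

*Proof.* A vertex $y\in Y$ has exactly $D$ neighbours. The edges inside $Y$ give it rank $D-1$ by (F1), and an edge through $u$ raises this to $D$.

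A port has exactly $a$ link sets not contained in $A$, so its rank is at most $|A|+a=D$. Any new link set $Q$ at the port contains a vertex $z\notin A$. Represent $Q$ by $z$, and use all of $A$ to represent link sets inside $A$. The $a-1$ edges of the path $y_1\cdots y_a$ have distinct representatives avoiding $z$. The edge of ports also has a representative other than $z$. The rank becomes $D+1$, so it was $D$ before.

A missing $k$-set that contains no port meets two blocks, and (F3) applies. ∎

Let $\Lambda$ be the set of all values $\lambda(\mathbf a)$. Concatenating lists shows that $\Lambda$ is closed under addition. By (F3), adjoining copies of $K_\ell^{(k)}$ and one $K_t^{(k)}$ preserves saturation, and it does not change the loss. So each element of $\Lambda$ is the loss of a saturated $k$-graph at every sufficiently large order.

For $0\le i<a=O(\sqrt\ell)$ we have
$$\binom D{k-1}-\binom{D-a}{k-1}=\sum_{i=0}^{a-1}\binom{\ell-2-i}{k-2},\qquad \frac1W\binom{\ell-2-i}{k-2}=1-\frac{2i}{J^2}+O\!\left(\frac{i^2}{\ell^2}\right).$$
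Hence $g(a)/W=a-a^2/J^2+O(a/\ell)$. For a list with sum $O(\sqrt\ell)$, this gives
$$\frac{\lambda(\mathbf a)}W=\sum_i a_i-\frac1{J^2}\sum_i a_i^2+O(\ell^{-1/2}). \tag{6}$$

### 5.2. Obtaining exact values

Equation (6) lets us approximate a prescribed loss. To correct the error, we build a long interval in $\Lambda$ from finite differences of $g$.

**Lemma 10.** There are integers $j_0=O(\ell^{1/3})$, $\alpha$ and $\beta$ such that
$$\alpha/W=j_0+O(\ell^{-1/3}),\qquad \beta=\Theta(W\ell^{-1/3}),$$
and every integer in $[\alpha,\alpha+\beta]$ belongs to $\Lambda$.

*Proof.* Let $2\le i\le k-1$, and let $h\le\ell^{1/3}$ be a power of two, allowing $h=1$. Form sequences $\mathbf e_{i,h}$ and $\mathbf o_{i,h}$ with entries $2+h|I|$. Here $I$ runs over the subsets of $\{1,\dots,i\}$ of even and of odd size, respectively. The two sequences have equal lengths and equal sums. Pad both with the same number of 2's, fewer than $k$, to make them lists.

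Applying the identity $\binom Nr-\binom{N-h}r=\sum_{x=1}^h\binom{N-x}{r-1}$ a total of $i$ times gives
$$\lambda(\mathbf o_{i,h})-\lambda(\mathbf e_{i,h})=\sum_{x_1,\dots,x_i=1}^{h}\binom{D-2-x_1-\dots-x_i}{k-1-i}=\Theta(h^i\ell^{k-1-i}).$$

Order these differences as $\delta_1,\dots,\delta_m$, with $i$ decreasing and, for each $i$, with $h$ increasing. Then $\delta_1=1$ and $\delta_m=\Theta(W\ell^{-1/3})$.

Moreover, $\delta_{s+1}\le K\delta_s$ for some integer $K=K(k)$. This is clear while $i$ is fixed. For $i\ge3$, the last difference for $i$ is $\Omega(\ell^{k-i})$, and the first difference for $i-1$ is $\Theta(\ell^{k-i})$.

By induction, the sums $\sum_s c_s\delta_s$ with integers $0\le c_s\le K$ cover every integer in $[0,K\sum_s\delta_s]$. Concatenate $K$ copies of every $\mathbf e_{i,h}$. Let $j_0$ be the sum of this list and $\alpha$ its loss. Then $j_0=O(\ell^{1/3})$, and (6) gives the estimate for $\alpha$. Replacing suitable copies of $\mathbf e_{i,h}$ by $\mathbf o_{i,h}$ proves the lemma with $\beta=\delta_m$. ∎

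**Proof of Theorem 3(a).** Suppose $L$ satisfies (1). Then $j^2/J^2\ge2\varepsilon$, so $j=\Omega(\ell^{5/12})$ is much larger than $j_0$. Put $j'=j-j_0$ and
$$\theta=j'-\frac{L-\alpha-\beta/2}W=j-\frac LW+O(\ell^{-1/3}).$$
We have $(j^2-(j'-2k)^2)/J^2=O(\ell^{-1/6})$. So for large enough $C$, (1) gives
$$4/J^2\le\theta\le(j'-2k)^2/J^2.$$
Let $a=\lfloor J\sqrt\theta\rfloor$. Then $2\le a\le j'-2k$ and $a^2/J^2=\theta+O(\ell^{-1/2})$.

Let $p$ be the largest integer with $p\equiv-1\pmod k$ and $2p\le j'-a$. Split $j'-a$ into $p$ entries between $2$ and $2k+1$. Together with $a$, these form a list $\mathbf a$ with sum $j'$. By (6),
$$L-\lambda(\mathbf a)=\alpha+\beta/2+O(W\ell^{-1/2})\in[\alpha,\alpha+\beta].$$
Lemma 10 now gives $L\in\Lambda$.

If $(1+\varepsilon)J\le L/W\le4J$, then $j=\lceil L/W+\varepsilon\rceil$ satisfies (1), because $j^2/J^2\ge1+2\varepsilon$. Closure under addition then shows that $\Lambda$ contains every integer $L\ge(1+\varepsilon)JW$.

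For large $n$, Theorem 2 handles all $L\ge w_k(\ell)$. Only finitely many of the required values of $L$ remain, and they lie in $\Lambda$. So one threshold $n_0(k,\ell)$ suffices. ∎

## 6. The gaps

**Lemma 11.** Let $\ell\mid n$, and let $H$ be saturated with loss $L\le JW$. Then some integer $j$ with $0\le j\le2J$ satisfies
$$j-j^2/J^2-O(\ell^{-1/6})\le L/W\le j. \tag{7}$$

*Proof.* **Step 1: passing to a graph.** Choose $C_x$ and $T_x$ as in (F2). Let $G$ be the graph joining $x$ and $y$ when $y\in C_x$ and $x\in C_y$. Then $d_G(x)\le D-|T_x|$.

Adding a $k$-clique of $G$ to $H$ keeps all the covers $(C_x,T_x)$ valid, so it preserves freeness. By saturation, every such clique is already an edge. Any other edge of $H$ gives a member of some $T_x$. Writing $\kappa(G)$ for the number of $k$-cliques, we obtain
$$\kappa(G)\le e(H)\le\kappa(G)+\sum_x(D-d_G(x)). \tag{8}$$

**Step 2: finding blocks.** Put $\nu_x=\binom D2-e(G[N_G(x)])$, and let $\kappa_x$ count the $k$-cliques at $x$. Pad $N_G(x)$ to size $D$ with isolated vertices, and count its $(k-1)$-subsets that contain a non-edge. This gives
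$$\binom D{k-1}-\kappa_x\ge\nu_x\binom{D-2}{k-3}\Big/\binom{k-1}2.$$
Also $D-d_G(x)\le2\nu_x/(D-1)$. Since $M(n)=\frac nk\binom D{k-1}$, (8) yields $L\ge\Omega(\ell^{k-3})\sum_x\nu_x$. Hence
$$\sum_x\nu_x=O(\ell^{3/2}). \tag{9}$$

If $\nu_v<\ell/4$, then $d_G(v)=D$, and we call $N_G[v]$ a *block*. A block has $\ell$ vertices and fewer than $\ell/4$ non-edges. By the degree bound, fewer than $\ell/2$ edges leave it.

Distinct blocks $S$ and $S'$ are disjoint. Otherwise more than $\ell-1-\ell/4$ edges would join $S\cap S'$ to $S'\setminus S$, and all of them would leave $S$. By (9), the blocks cover all but $O(\sqrt\ell)$ vertices. Since $\ell\mid n$, they cover every vertex.

Let $F$ be the graph of non-edges of $G$ inside blocks, and let $X$ be the graph of edges of $G$ between blocks. Put $j=e(F)$. The degree bound gives
$$d_X(x)\le d_F(x),\qquad e(X)\le j,\qquad\sum_x(D-d_G(x))\le2j.$$
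More than half the vertices of a block $S$ are isolated in $F$, and each of these has $\nu_x=e(F[S])$. So (9) gives $j=O(\sqrt\ell)$.

**Step 3: counting.** Each pair of $F$ lies in $W$ of the $k$-subsets of its block. Hence $L\le jW$ by (8). Two pairs of $F$ lie together in at most $\binom{\ell-3}{k-3}=2W/J^2$ such sets.

Suppose $k\ge4$. A clique that meets two blocks contains an edge of $X$, and all its vertices are incident with $X$. So there are at most $j(2j)^{k-2}=O(W\ell^{-1/2})$ such cliques. Inclusion–exclusion and (8) give
$$L\ge jW-\binom j2\frac{2W}{J^2}-O(W\ell^{-1/2}),$$
which proves (7).

Suppose $k=3$, so that $J^2=2W$. A triangle that meets two blocks contains two edges of $X$. Therefore
$$L\ge jW-\tfrac12\Sigma-2j,\qquad \Sigma=\sum_x\left(d_F(x)^2+d_X(x)^2\right).$$
It suffices to prove that $\Sigma\le j^2+O(j^{5/3})$.

Let $u$ have maximum $F$-degree $a$. Let $F'=F-u$ have $b=j-a$ edges and maximum degree $c$, so $c\le\min(a,b)$.

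The vertices of $F'$-degree at most $j^{2/3}$ contribute $O(j^{5/3})$ to $\sum_x d_{F'}(x)^2$. There are at most $2j^{1/3}$ other vertices, so their degree sum is at most $b+2j^{2/3}$. Thus $\sum_x d_{F'}(x)^2\le bc+O(j^{5/3})$. Restoring the edges at $u$ adds $O(j)$ to the sum over $x\ne u$. Hence
$$\Sigma\le a^2+d_X(u)^2+2bc+O(j^{5/3}).$$

Every $X$-neighbour of $u$ is non-isolated in $F'$, so $d_X(u)\le\min(a,2b-c+1)$. If $a\le b$, the first three terms total at most $2a^2+2ab\le j^2$. If $a>b$, they total at most
$$a^2+a(2b-c+1)+2bc=a^2+2ab+c(2b-a)+a\le j^2+j.$$
This proves (7) for $k=3$.

Finally, (7) and $j=O(\sqrt\ell)$ give $j\le L/W+O(1)\le2J$. ∎

**Proof of Theorem 3(b) and (c).** The function $j\mapsto j-j^2/J^2$ is increasing on $[0,2J]$. So Lemma 11 gives (b), after enlarging $C$ if necessary.

By Lemma 8, $\mathrm{sat}(n)\le\lceil Dn/k\rceil$, so $M(n)-\mathrm{sat}(n)\to\infty$ as $n\to\infty$. The values excluded by (b) therefore lie above $\mathrm{sat}(n)$ for large $n$.

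Taking $j=\lfloor(1-2\varepsilon)J\rfloor$ in (b) gives a missing loss of size $(1-O(\varepsilon))JW$. Together with (a), this proves the formula for $w_k(\ell)$.

Now let $n$ be a large multiple of $\ell$. For $1\le j\le J$, parts (a) and (b) show that the number of missing losses in $((j-1)W,jW]$ is $(1-j^2/J^2+O(\varepsilon))W$. By (a), only $O(\varepsilon JW)$ larger losses are missing. Summing over $j$ gives $(\frac23+O(\varepsilon))JW$. ∎

**Proof of Corollary 4.** Let $H$ be saturated with $0<L\le2\ell-5$, and use the blocks of Lemma 11. Since $W=\ell-2$, (7) gives $j\le2$.

Call an edge of $H$ *crossing* if it meets two blocks. A crossing edge exists, since otherwise saturation would make every block complete. If $x$ is isolated in $F$, then $C_x$ is the rest of its block and $T_x=\varnothing$, so $x$ lies in no crossing edge. Hence $F$ consists of two pairs $xy$ and $x'y'$ in different blocks.

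The link of each of these four vertices contains the complete graph on the $D-1$ vertices of its block that are isolated in $F$. So each of the four lies in at most one crossing edge. There is therefore exactly one crossing edge, say $xyx'$. The ranks of $x$ and $x'$ then forbid every edge inside a block that contains $xy$ or $x'y'$. All other triples inside blocks are cliques of $G$, so
$$L=2(\ell-2)-1=2\ell-5.$$

Conversely, the 3-graph just described is free, and every vertex except $y'$ has rank $D$. The links of $x$, $y$ and $x'$ are $K_{D-1}\sqcup K_2$, so any new triple through one of them raises its rank. Every other missing triple meets two blocks and gives a vertex of rank $D$ a new neighbour. So this 3-graph is saturated. ∎
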